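\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ptl}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Wiener--Hopf matrix factorization and ordinary differential equations
beyond the commutative case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shanin's method factorizes an algebraic matrix by solving a linear ordinary
differential equation (ODE1), whose coefficient is found from a finite
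non-linear system (ODE2). The second system was derived under the assumption
that all branches of the jump matrices commute and have distinct eigenvalues.
Here we study it without this assumption. Let $\cE$ be the smallest complex
linear space that contains all the branches and is invariant under conjugation
by them. First, an explicit ODE2 is derived whenever $\cE$ has finite dimension.
This covers branches generating any nilpotent group, and also some free groups.
Secondly, this condition is proved to be necessary for matrices in general
position: if it fails, some entry of the coefficient of ODE1 satisfies no
algebraic differential equation. In particular, for matrices in general position
with distinct eigenvalues, a finite ODE2 exists if and only if the branches
commute.
\end{abstract}

\section{Introduction}

The central step of the Wiener--Hopf method \cite{Noble} is to represent a known
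matrix as a product
\begin{equation}
G(k)=U^{-1}(k)\,W(k),
\label{WH}
\end{equation}
where $U$ and $W$ are regular and invertible in the lower and the upper
half--plane, respectively. Most explicit solutions rely on some form of
commutativity \cite{Khrapkov,Moiseev,Doubravsky}. A survey is given in
\cite{Review}.

For algebraic $G$, Shanin \cite{Shanin} proposed the following procedure. Hurd's
method \cite{Hurd} turns (\ref{WH}) into a Riemann--Hilbert problem on several
half--lines, with jump matrices $H_j$. The ends of the half--lines are then
shifted by a parameter $b$. The solution obeys a linear equation in $b$ (ODE1)
with unknown coefficients $s_j(b)$. The main result of \cite{Shanin}, Theorem~2
there, is a finite closed system (ODE2) for these coefficients. It is obtained
when all branches of all $H_j$ commute and have distinct eigenvalues.

In the non-commutative case the coefficients have been computed from the
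OE--equation \cite{ShaninOE,Korolkov}. It amounts to a continuum of coupled
Riccati equations, one for each $k$. Another infinite system, describing
deformations of a general factorization problem on a circle, is found in
\cite{Desideri}. Finite systems of Schlesinger's type are well known for problems
reducible to constant jumps, see e.g.\ \cite{HarnadIts}. To our knowledge, no
criterion for the existence of a finite ODE2 has been given, and no matrix has
been shown not to admit one.

We address both questions. Let $\cH$ be the group generated by all branches of
the $H_j$, and let $\cE$ be the span over $\C$ of the conjugates of the branches
by elements of $\cH$. If $\dim\cE<\infty$, we derive an explicit ODE2
(Theorem~\ref{thODE2}). Conversely, for matrices in general position ODE2 exists
{\em only}\/ if $\dim\cE<\infty$ (Theorems~\ref{thNo} and~\ref{thMain}). This
excludes every finite algebraic system, whatever its unknowns are. General
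position holds if the poles of $H_j^{\pm1}$ avoid an explicit finite set. It is
automatic for rational $H_j$. Whether it can be omitted for all algebraic $H_j$
is left open.

Necessity is proved by counting. Bypasses of length $n$ in the $b$--plane produce
$2^n$ branches of $s_j(b)$, related by Schlesinger transformations in the sense
of \cite{JimboMiwa}. Exponentially many of them can be separated by differential
polynomials of weight $O(n^3)$. A solution of a finite system has too few
independent differential polynomials for this. The branches are selected by means
of Tits's technique of contracting elements \cite{Tits}.

\section{Problem formulation}

Let $k_1,\dots,k_p$ be the branch points of $G$ in the upper half--plane, and let
their real parts be distinct. Hurd's procedure continues $U=WG^{-1}$ to the plane
cut along the half--lines $(k_j,k_j+i\infty)$. If $k^+$ and $k^-$ denote the
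right and the left shore of the $j$th cut, then
\begin{equation}
U(k^+)=U(k^-)H_j(k),\qquad H_j(k)=G(k^-)G^{-1}(k^+).
\label{Hurd}
\end{equation}
From now on $G$ is not needed. The data are points $k_j$ with distinct real parts
and arbitrary algebraic $N\times N$ matrices $H_j$. Each $H_j$ is given by a
branch in a half--plane ${\rm Im}[k]>\rho$, and this branch tends to $I$ at
infinity. Put
\[
a_j=k_j+b,\qquad L_j(k)=-\frac{1}{2\pi i}\log H_j(k),
\]
with the logarithm tending to zero. Following \cite{Shanin}, consider the family
of problems for $U(b,k)$:
\begin{itemize}
\item[(i)] $U$ is regular and invertible outside the cuts
$\Gamma_j(b)=[a_j,a_j+i\infty)$, and $U\to I$ as $|k|\to\infty$;
\item[(ii)] $U(b,k^+)=U(b,k^-)H_j(k)$ on $\Gamma_j(b)$;
\item[(iii)] near $k=a_j$ one has $U=\Phi_j(b,k)(k-a_j)^{-L_j(k)}$, where
$\Phi_j$ is regular and invertible.
\end{itemize}
Initially $b$ lies in a half--strip
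$\Omega=\{|{\rm Re}[b]|<1,\ {\rm Im}[b]>\beta\}$, with $\beta$ as large as needed.
ODE1, which is justified in Section~4, reads
\begin{equation}
\ptl_bU=SU,\qquad S=\sum_{j=1}^p\frac{s_j(b)}{k-a_j},\qquad
s_j(b)=\left.\Phi_jL_j\Phi_j^{-1}\right|_{k=a_j}.
\label{ODE1}
\end{equation}

We say that {\em ODE2 exists}\/ if each entry of each $s_j$ is differentially
algebraic, i.e.\ satisfies a non-trivial polynomial equation
$F(b,y,y',\dots,y^{(m)})=0$. Equivalently, the entries and all their derivatives
generate a field of finite transcendence degree over $\C$.

This definition covers every finite closed system for unknowns $y_1,\dots,y_m$ in
which the $y_l'$ and the $s_j$ are algebraic functions of $b$, of the unknowns,
and of finitely many known differentially algebraic functions. The system of
\cite{Shanin} is of this kind. Its known functions are the logarithms of the
eigenvalues of $H_j(k_j+b)$.

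\section{The group generated by the branches}

Let $K$ be a finite Galois extension of $\C(k)$ containing the entries of all
$H_j$. A {\em branch}\/ is a Galois conjugate, i.e.\ an analytic continuation, of
one of the $H_j$. The branches are finite in number and generate a group
$\cH\subset GL_N(K)$. Define
\[
\cE={\rm span}_{\C}\{gHg^{-1}:\ g\in\cH,\ H\text{ a branch}\}.
\]
Both $\cH$ and $\cE$ are invariant under analytic continuation. We write
$\Ad g$ for the map $\xi\mapsto g\xi g^{-1}$ and $\ad g$ for $\xi\mapsto[g,\xi]$.

Take a point $k_*\in\C\cup\{\infty\}$ and a local parameter $z$ at a point above
it on the Riemann surface of $K$. This embeds $K$ into the field of Laurent
series $\K=\C((z))$, with the absolute value $|f|=e^{-{\rm ord}_zf}$. Call $k_*$
{\em critical}\/ if $\cE$ is unbounded for this absolute value. In other words,
elements of $\cE$ have poles of arbitrarily high order there. The choice of sheet
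is immaterial.

At a critical point $\|H\|\,\|H^{-1}\|$ must blow up for some branch $H$, since
otherwise conjugation does not raise the order of a pole. All elements of $\cE$
have their poles in one finite set, and functions with bounded poles on a compact
Riemann surface form a space of finite dimension. Therefore
\begin{equation}
\dim\cE<\infty\quad\Longleftrightarrow\quad\text{there are no critical points}.
\label{crit}
\end{equation}

Let $\cA$ be the algebra spanned by $\cH$ over $\K$, and let ${\bf G}$ be the
Zariski closure of $\cH$ over the algebraic closure of $\K$. {\em The group
${\bf G}$ is connected.} Indeed, the eigenvalues of $H_j$ tend to $1$, so they
generate a multiplicative group without torsion. By conjugation the same is true
for each branch. Hence the closure of the cyclic group generated by a branch is
connected, and these closures generate ${\bf G}$. (See \cite{Borel} for the
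standard facts on algebraic groups used here and below.)

\begin{proposition}
If $k_*$ is critical, then for some $g\in\cH$ the operator $\Ad g$ on $\cA$ has
an eigenvalue of absolute value greater than $1$.
\label{prEig}
\end{proposition}

The argument is a standard one. Suppose that all eigenvalues have absolute value
at most $1$. Over a finite extension of $\K$, bring the group $\Ad\cH$ to block
triangular form with absolutely irreducible diagonal blocks. By Burnside's
theorem, the group in each diagonal block contains a basis of the full matrix
algebra. The traces of the products of group elements with this basis are
bounded. Hence the group in the block is bounded, and its entries have absolute
value at most $1$ in suitable coordinates. By rescaling the blocks we obtain the
same bound for the off-diagonal entries of the finitely many generators and their
inverses. The ultrametric inequality now shows that $\Ad\cH$ is bounded. So $\cE$
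is bounded, a contradiction. $\square$

\begin{proposition}
{\bf a)} If $\cH$ is nilpotent, then $\dim\cE<\infty$.

{\bf b)} If all branches tend to $I$ at infinity and $\dim\cE<\infty$, then $\cH$
is nilpotent.

{\bf c)} If some $H_j$ has distinct eigenvalues almost everywhere and
$\dim\cE<\infty$, then all branches commute.
\label{prClass}
\end{proposition}

In case a) the group ${\bf G}$ is connected and nilpotent, so its semisimple
elements are central \cite[\S10.6]{Borel}. Thus each $\Ad g$ is unipotent on
$\cA$, for every $k_*$. It remains to use Proposition~\ref{prEig} and
(\ref{crit}).

For b) and c), filter $\cE$ by the exponent of growth as $k\to i\infty$. The
filtration is finite. If $g\to I$, then $\Ad g-1$ strictly lowers the exponent.
In case b) this makes the action of $\cH$ on $\cE$ unitriangular. Its kernel is
the centre of $\cH$, so $\cH$ is nilpotent. In case c) the operator $\Ad H_j$ is
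semisimple, and it is unipotent on $\cE$, so it fixes $\cE$ pointwise. Thus all
branches are diagonal in the eigenbasis of $H_j$. $\square$

\medskip
Let $\Sigma_0$ be the set of affixes of all finite branch points of the $H_j$, on
all sheets, and put
\[
\Delta=\{\sigma+k_i-k_j:\ \sigma\in\Sigma_0,\ 1\le i,j\le p\}.
\]
The problem is said to be {\em in general position}\/ if $\|H\|\,\|H^{-1}\|$ is
bounded near $\Delta\cup\{\infty\}$ for every branch $H$. Then all critical
points are finite and lie outside $\Delta$. For the matrices (\ref{Hurd}) it is
enough that $G^{\pm1}$ be bounded near $\Delta\cup\{\infty\}$ on all sheets. For
one cut $\Delta=\Sigma_0$. Rational matrices $H_j$ are always in general
position.

\section{The family of Riemann--Hilbert problems and ODE1}

\subsection{Solvability and derivation of ODE1}

Choose a finite set $\Sigma\supset\Sigma_0$ outside which every branch is regular
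and invertible and has a constant number of distinct eigenvalues. Then $L_j$ can
be continued along any path avoiding $\Sigma$. Put
\[
\cB=\{b:\ a_j\notin\Sigma\text{ for all }j\},\qquad
\cB_0=\{b:\ a_j\notin\Sigma_0\text{ for all }j\}.
\]
Let $\tilde\cB$ and $\tilde\cB_0$ be the universal coverings with a base point
$b_0\in\Omega$. For $b\in\Omega$ the cuts lie above $\Sigma\cup\Delta$.

ODE1 is due to Shanin \cite{Shanin,ShaninOE}. We need it together with existence
and global continuation of the solution.

\begin{theorem}
{\bf a)} For $b\in\Omega$ problem (i)--(iii) has a unique solution. As
$b\to i\infty$, one has $\Phi_j(b,a_j)\to I$, and $U(b,k)\to I$ locally uniformly
in $k$.

{\bf b)} The solution obeys (\ref{ODE1}), and the $s_j$ continue meromorphically
to $\tilde\cB$.
\label{thODE1}
\end{theorem}

Consider part a). Uniqueness follows from Liouville's theorem. Let $\chi$ be a
smooth function with bounded gradient, equal to $1$ within distance $\epsilon$ of
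$[0,i\infty)$ and to $0$ beyond distance $2\epsilon$. Take $\epsilon$ so small
that the supports of $\chi(k-a_j)$ are disjoint. The matrix
\[
E=\exp\Big(-\sum_j\chi(k-a_j)\log(k-a_j)\,L_j(k)\Big)
\]
has all the required properties except analyticity. The function
$F=(\ptl E/\ptl\bar k)E^{-1}$ vanishes near the cuts and is supported in $p$
half--strips. It is $O(|k|^{-\alpha})$ for some $\alpha>0$, uniformly in $b$. The
product $U=YE$ is analytic off the cuts if
\[
Y(k)=I-\frac1\pi\iint\frac{Y(\tau)F(\tau)}{k-\tau}\,d^2\tau .
\]
Fix $r>\max(2,1/\alpha)$. By H\"older's inequality on the half--strips, the
integral operator has norm $O(\|F\|_{L^r})$ on bounded continuous functions.
Approximating $F$ by functions with compact support shows that its values vanish
at infinity. Since $\|F\|_{L^r}\to0$ as $b\to i\infty$, iteration gives a
solution $Y$ with $Y(\infty)=I$ and $\sup\|Y-I\|\to0$. Near $a_j$ we have
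$\Phi_j=Y$. This proves~a).

For part b) we use the following theorem of Malgrange (\cite{Malgrange}; see also
\cite[Ch.~I, \S5]{Sabbah}). {\em Let $X$ be a connected Riemann surface, and let
a holomorphic vector bundle on $X\times\mathbb{P}^1$ be trivial on one line
$\{b_0\}\times\mathbb{P}^1$. Then any holomorphic frame along
$X\times\{\infty\}$ extends uniquely to a frame over
$(X\setminus X')\times\mathbb{P}^1$, where $X'$ is discrete, and this frame is
meromorphic along $X'\times\mathbb{P}^1$.}

To construct the bundle, consider the space
\[
\cX=\{(b,k)\in\tilde\cB_0\times\C:\ k\notin\Sigma_0,\ k\ne a_1,\dots,a_p\}.
\]
Let $\cH_k$ be the group of germs of the elements of $\cH$ at $k\notin\Sigma_0$.
Over the point $(b_0,k)$ place the set of germs $U(b_0,\cdot)\,\cH_k$. By (ii)
these sets form a covering of the fibre $b=b_0$, on which $\cH_k$ acts freely and
transitively from the right. The space $\cX$ is a locally trivial fibration over
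the contractible base $\tilde\cB_0$. Hence the covering, with this action,
extends uniquely to a covering $\cT$ of $\cX$. We also use $\cT$ for
$b\in\tilde\cB$, through the natural map $\tilde\cB\to\tilde\cB_0$.

For $b\in\tilde\cB$, $k\notin\Sigma$, $k\ne a_j$, the sections of our bundle are
the holomorphic rows $y_t(b,k)$, indexed by local sections $t$ of $\cT$, such
that $y_{tg}=y_t\,g$ for $g\in\cH_k$. Extend the bundle to
$\tilde\cB\times\mathbb{P}^1$ by taking the following rows as local coordinates.
\begin{itemize}
\item Near $k=\sigma\in\Sigma$ take $y_{t_\sigma}$. Here $t_\sigma$ equals
$U(b_0,\cdot)$ for $b=b_0$ and is continued in $b$ with $k$ staying near
$\sigma$.
\item Near $k=a_j$ take $y_{t_j}(k-a_j)^{L_j(k)}$. Here $t_j$ equals
$U(b_0,\cdot)$ for $b=b_0$, and both $t_j$ and $L_j$ are continued with $k$
staying near $a_j$.
\item Near $k=\infty$ take $y_t\,\bar t(k)^{-1}$. Here $\bar t$ is the germ
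obtained from $t$ by moving $b$ back to $b_0$ with $k$ fixed.
\end{itemize}
Each of these rows is single--valued in a punctured neighbourhood. For the second
one, note that a bypass of $a_j$ replaces $t_j$ by $t_jH_j$ and multiplies the
power by $H_j^{-1}$.

For $b=b_0$ the rows of the matrix $t$ itself form a global frame. Malgrange's
theorem therefore gives a frame $U_t(b,k)$, meromorphic in $b\in\tilde\cB$, with
\begin{equation}
V\equiv U_t\,\bar t^{\,-1}=I+O(1/k).
\label{V}
\end{equation}
For $b\in\Omega$ choose $t$ over the cut plane by sliding the cuts from $b_0$ to
$b$. Then $U_t$ obeys (i)--(iii), so it coincides with $U$.

The matrix $S=(\ptl_bU_t)U_t^{-1}$ does not depend on $t$, since the elements of
$\cH_k$ do not depend on $b$. The three local forms show that it is regular on
$\Sigma$, has simple poles at the $a_j$ with the residues (\ref{ODE1}), and
vanishes at infinity. This proves b). $\square$

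\subsection{Bypasses in the $b$--plane}

Let $\cM$ be the field of meromorphic functions in a small disc centred at $b_0$.
Let $\cN$ be the kernel of $\pi_1(\cB,b_0)\to\pi_1(\cB_0,b_0)$. Continuation
along a loop $w$ is marked by the superscript $w$. In a product $ww'$ the loop
$w$ is passed first. Put
\[
d(b,k)=\prod_{\sigma\in\Sigma}(k-\sigma)\prod_{j=1}^p(k-a_j).
\]

\begin{proposition}
{\bf a)} For each $w\in\cN$ there is a matrix $T_w$, rational in $k$ and equal to
$I$ at $k=\infty$, such that
\begin{equation}
\ptl_bT_w=S^wT_w-T_wS.
\label{gauge}
\end{equation}
For some integer $c(w)\ge0$ the matrix $d^{\,c(w)}T_w$ is a polynomial in $k$
over $\cM$. The least such integers obey $c(ww')\le c(w)+c(w')$.

{\bf b)} Let $k_*\in\Sigma\setminus\Delta$ and $z=k-k_*$. There is a surjective
homomorphism $\eta:\cN\to\cH_{k_*}$ such that
\begin{equation}
T_wU=J_w\,\eta(w),\qquad J_w\in GL_N(\cM[[z]]).
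\label{lattice}
\end{equation}
\label{prMon}
\end{proposition}

The proof of a) is as follows. The loop $w$ is closed in $\tilde\cB_0$, so the
frames $U_t$ and $U_t^w$ at its two ends in $\tilde\cB$ are indexed by the same
sections $t$. Put $T_w=U_t^wU_t^{-1}$. This matrix does not depend on $t$, so it
is single--valued in $k$. Equation (\ref{gauge}) follows from ODE1.

Continuation along $w$ multiplies $t_\sigma$ and $t_j$ by algebraic matrices and
may change the branch of $L_j$. So $T_w$ has at most power growth at $\Sigma$ and
at the $a_j$, with exponents bounded for $b$ in the disc. For large $k$ the loop
$w\times\{k\}$ is contractible in $\cX$, and (\ref{V}) gives $T_w=V^wV^{-1}$.
Hence $T_w$ is rational and equals $I$ at infinity. Its coefficients continue
meromorphically to $\tilde\cB$, and $T_{ww'}=(T_w)^{w'}T_{w'}$. Since $d$ is
single--valued in $b$, the inequality for $c$ follows.

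Consider part b). The loop $w\times\{k_*\}$ lies in $\cX$. Define $\eta(w)$ by
requiring that this loop carry $t_*=U(b_0,\cdot)$ to $t_*\eta(w)^{-1}$. Then
$\eta$ is a homomorphism. By the local form at $k_*$, the matrix
$U^w_{t_*}\eta(w)^{-1}=T_wU\eta(w)^{-1}$ is regular and invertible there. This is
(\ref{lattice}).

To prove surjectivity, fix $b=b_0$. Let $k$ go from $k_*$ to a point near $a_j$
along a path avoiding $\Delta$ and the cuts, then once around $a_j$, and then
back along the same path. This loop multiplies $t_*$ by a branch of $H_j$, and
every branch is obtained by a suitable choice of the path.

The projection of the loop to the $k$--plane is contractible in
$\C\setminus\Delta$. Over $\C\setminus\Delta$ the projection $(b,k)\mapsto k$ of
$\cX$ is a locally trivial fibration, because the removed points $b=k-k_j$ meet
neither each other nor the punctures of $\cB_0$. So the loop is homotopic in
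$\cX$ to a loop $w\times\{k_*\}$, with $w$ closed in $\tilde\cB_0$. After a small
perturbation $w$ projects into $\cB$ and defines an element of $\cN$. Thus the
image of $\eta$ contains all branches. $\square$

\section{ODE2}

\subsection{An auxiliary problem with constant jumps}

In this section $\dim\cE=q<\infty$. Take a basis $e_1,\dots,e_q$ of $\cE$ adapted
to the filtration by growth as $k\to i\infty$, starting with the smallest
exponent. The bypass about infinity has finite order and preserves the
filtration. So we may take the $e_l$ to be its eigenvectors, with eigenvalues
$e^{2\pi i\nu_l}$. After adding integers, assume that $\nu_1<\dots<\nu_q$, and
put $\nu={\rm diag}(\nu_1,\dots,\nu_q)$.

Regard $e(k)=(e_1(k),\dots,e_q(k))$ as a linear map from $\C^q$ to the
$N\times N$ matrices. There are constant vectors $c_j$ and constant matrices
$C_j$ such that
\[
H_j=e\,c_j,\qquad (\Ad H_j)\,e=e\,C_j .
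\]
As in Proposition~\ref{prClass}, the $C_j$ are upper unitriangular. Put
$D_j=-(2\pi i)^{-1}\log C_j$, with the nilpotent logarithm. The logarithmic
series gives
\begin{equation}
(\ad L_j)\,e=e\,D_j .
\label{inter}
\end{equation}

Each element $\gamma$ of the Galois group of $K$ acts by $\gamma(e)=eM_\gamma$
with a constant matrix $M_\gamma$. By Hilbert's Theorem~90 for $GL_q$, there is
$\Psi_0\in GL_q(K)$ with $\gamma(\Psi_0)=\Psi_0M_\gamma$ for all $\gamma$. The
matrix $\Psi_0k^{-\nu}$ is meromorphic at infinity. Multiplying $\Psi_0$ on the
left by a suitable rational matrix, we get
\[
\Psi_0=(I+O(1/k))\,k^{\nu}.
\]
The functions
\[
A_0=\Psi_0'\Psi_0^{-1}=O(1/k),\qquad B=e\,\Psi_0^{-1}
\]
are Galois invariant, hence rational. The map $B$ takes the place of the rational
commuting matrix of \cite{Shanin}.

The algebraic matrices $\hat H_j=\Psi_0C_j\Psi_0^{-1}$ tend to $I$, since $C_j$
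is upper unitriangular and the $\nu_l$ increase. Apply Theorem~\ref{thODE1} to
them, and mark the resulting objects by hats. The matrix $\Psi=\hat U\Psi_0$ has
the constant jumps $C_j$, and near $a_j$
\begin{equation}
\Psi=Y_j(b,k)\,(k-a_j)^{-D_j},\qquad Y_j=\hat\Phi_j\Psi_0 .
\label{Psi}
\end{equation}
Put $Z_j(b)=Y_j(b,a_j)$. Then by (\ref{ODE1})
\begin{equation}
\hat s_j=Z_jD_jZ_j^{-1}.
\label{sys0}
\end{equation}

\subsection{Derivation of ODE2}

Introduce the functions
\begin{align*}
A&=(\ptl_b\Psi+\ptl_k\Psi)\Psi^{-1}
  =\hat S+(\ptl_k\hat U)\hat U^{-1}+\hat UA_0\hat U^{-1},\\
R&=(\Ad U)\,e\,\Psi^{-1}=(\Ad U)\,B\,\hat U^{-1}.
\end{align*}
Neither has a jump on the cuts. The operator $\ptl_b+\ptl_k$ annihilates $k-a_j$.
Hence (iii), (\ref{inter}) and (\ref{Psi}) show that near $a_j$
\begin{equation}
A=(\ptl_bY_j+\ptl_kY_j)Y_j^{-1},\qquad R=(\Ad\Phi_j)\,e\,Y_j^{-1},
\label{local}
\end{equation}
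so both are regular there. At infinity $\ptl_k\hat U\to0$ by Cauchy's estimate,
since $\hat U$ continues across each cut to a fixed distance and still tends to
$I$.

Thus $A$ and $R$ are rational in $k$. Their finite poles lie among those of $A_0$
and $B$, respectively, and are of no higher order. At infinity $A$ vanishes, and
$R$ grows no faster than $1+\|B\|$. These conditions define spaces of finite
dimension which do not depend on $b$. The spaces are preserved by the divided
differences
\[
(\delta_jF)(k)=\frac{F(k)-F(a_j)}{k-a_j}.
\]

The first formula (\ref{local}), taken at $k=a_j$, gives
\begin{equation}
\frac{dZ_j}{db}=A(b,a_j)\,Z_j .
\label{sys1}
\end{equation}
So $\hat s_j'=[A(b,a_j),\hat s_j]$. Substitute this into the compatibility
condition $\ptl_bA=(\ptl_b+\ptl_k)\hat S+[\hat S,A]$. The result is a form of
Schlesinger's equations:
\begin{equation}
\ptl_bA=\sum_{j=1}^p[\hat s_j,\delta_jA].
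\label{sys2}
\end{equation}

Next, ODE1 for $U$ and for $\hat U$ gives $\ptl_bR=(\ad S)R-R\hat S$. The
left--hand side is regular at $a_j$, so $(\ad s_j)R(b,a_j)=R(b,a_j)\hat s_j$.
Therefore
\begin{equation}
\ptl_bR=\sum_{j=1}^p\big((\ad s_j)\,\delta_jR-(\delta_jR)\,\hat s_j\big).
\label{sys3}
\end{equation}

It remains to express $s_j$. Let $f_j(k,X)$ be the polynomial in $X$ of degree
less than $N$ which interpolates $-(2\pi i)^{-1}\log X$ at the eigenvalues of
$H_j(k)$, counted with multiplicities. Then $L_j=f_j(k,H_j)$. By (\ref{local}),
$R(b,a_j)Z_jc_j$ is the value of $\Phi_jH_j\Phi_j^{-1}$ at $a_j$. Hence
\begin{equation}
s_j=f_j\big(a_j,\ R(b,a_j)Z_jc_j\big).
\label{sys4}
\end{equation}

\subsection{Initial conditions and formulation of the result}

Part a) of Theorem~\ref{thODE1} gives, as $b\to i\infty$,
\begin{equation}
A(b,k)\to A_0(k),\qquad R(b,k)\to B(k),\qquad Z_j(b)\Psi_0^{-1}(a_j)\to I .
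\label{init}
\end{equation}
The coefficients of $f_j$ are rational in algebraic functions and their
logarithms, so they are differentially algebraic. We have proved the following
theorem.

\begin{theorem}
Let $\dim\cE<\infty$. Then ODE2 exists. Namely, equations
(\ref{sys1})--(\ref{sys3}), with $\hat s_j$ and $s_j$ given by (\ref{sys0}) and
(\ref{sys4}), form a finite closed system for the matrices $Z_j$ and the
coefficients of the partial fraction expansions of $A$ and $R$. The coefficients
of ODE1 are given by (\ref{sys4}) for a solution obeying (\ref{init}).
\label{thODE2}
\end{theorem}

No assumption on the eigenvalues or on general position is used here. If the
branches commute, then $C_j=I$, $\hat U=I$, $A=A_0$ and $Z_j=\Psi_0(a_j)$. Only
(\ref{sys3}) remains, and it is Shanin's equation $\ptl_bR=[S,R]$, written for
$q$ rational matrices at once.

\section{Non-existence of ODE2}

\begin{theorem}
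If there is a finite critical point $k_*\notin\Delta$, then ODE2 does not exist:
some entry of some $s_j(b)$ satisfies no algebraic differential equation.
\label{thNo}
\end{theorem}

The proof occupies the next three subsections. Note that $k_*\in\Sigma$. Put
$z=k-k_*$, identify $\cH$ with $\cH_{k_*}$, and extend the absolute value
$e^{-{\rm ord}_z}$ to $\cM((z))$. The norm of a matrix, or of an element of an
exterior power of the space of matrices, is the largest absolute value of its
coordinates. Conjugation by an element of $GL_N(\cM[[z]])$ preserves these norms.
The action of $\Ad g$ on exterior powers is denoted by $\omega\mapsto g\cdot\omega$.

\subsection{Separated words in the group $\cH$}

\begin{proposition}
There exist $r\ge1$ and $g_0,g_1\in\cH$ with the following property. For a word
$u\in\{0,1\}^n$ put $g_u=g_{u_n}\cdots g_{u_1}$. For each $u$ and each $i\le n$
there is $\omega\in\bigwedge^r\cA$ such that
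\[
\|g_v\cdot\omega\|<\|g_u\cdot\omega\|
\]
for all $v\in\{0,1\}^n$ which contain as many ones as $u$ and first differ from
$u$ at position $i$.
\label{prWords}
\end{proposition}

Take $g$ from Proposition~\ref{prEig}. Write $\cA=\cA_>\oplus\cA_\le$, where the
summands correspond to the eigenvalues of $\Ad g$ of absolute value $>1$ and
$\le1$. This decomposition is defined over $\K$, because eigenvalues conjugate
over a complete field have equal absolute values. Put $r=\dim\cA_>\ge1$. On
$\bigwedge^r\cA$ the element $g$ has a simple dominant eigenvalue $\mu\in\K$.
Hence
\[
\mu^{-l}g^l\longrightarrow\omega_*\otimes\phi_0\qquad(l\to\infty),
\]
where $\omega_*$ spans $\bigwedge^r\cA_>$, and $\phi_0$ is the functional induced
by the projection onto $\cA/\cA_\le$, normalized by $\phi_0(\omega_*)=1$.

Let us show that $\cA_\le$ is not invariant under ${\bf G}$ (in this paragraph
the scalars are extended to the algebraic closure). Note that $\cA_\le$ is a
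subalgebra containing $g^{\pm1}$. If it were invariant, then for each $\xi$ in
the Lie algebra of ${\bf G}$ it would contain $[\xi,g]$, and hence also
$[\xi,g]g^{-1}=(1-\Ad g)\xi$. Here $\xi\in\cA$, and $1-\Ad g$ is invertible on
$\cA/\cA_\le$. So $\xi\in\cA_\le$. Since ${\bf G}$ is connected, it would then lie
in the group of units of $\cA_\le$. This gives $\cA=\cA_\le$, a contradiction.

Consequently the conditions ``$\phi_0\circ h$ is not proportional to $\phi_0$''
and ``$\phi_0(h\cdot\omega_*)\ne0$'' define non-empty Zariski open subsets of the
irreducible variety ${\bf G}$. Choose $h\in\cH$ obeying both, and put
\[
\lambda=\phi_0(h\cdot\omega_*),\qquad \phi_1=\lambda^{-1}\phi_0\circ h,\qquad
\pi_m=\omega_*\otimes\phi_m\quad(m=0,1).
\]
Since $\phi_0(\omega_*)=\phi_1(\omega_*)=1$, we have $\pi_m\pi_{m'}=\pi_{m'}$.

Choose vectors $\omega_0,\omega_1$ dual to $\phi_0,\phi_1$, with
$\omega_0+\omega_1=\omega_*$. Complete them to a basis by vectors from
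$\ker\phi_0\cap\ker\phi_1$. Let $\|\cdot\|_*$ be the maximum norm in this basis.
Then $\|\pi_m\|_*=1$, and $C^{-1}\|\cdot\|_*\le\|\cdot\|\le C\|\cdot\|_*$ for some
$C\ge1$. Fix $0<\epsilon<C^{-2}$ and put $g_0=g^l$, $g_1=g^lh$. For large $l$ the
operators
\[
\theta_0=\mu^{-l}g_0,\qquad\theta_1=\lambda^{-1}\mu^{-l}g_1
\]
obey $\|\theta_m-\pi_m\|_*\le\epsilon$. By the ultrametric inequality, for any
word $v$,
\[
\|\theta_{v_n}\cdots\theta_{v_i}-\pi_{v_i}\|_*\le\epsilon .
\]
Take $\omega=(\theta_{u_{i-1}}\cdots\theta_{u_1})^{-1}\omega_{u_i}$, and write
$\theta_v=\theta_{v_n}\cdots\theta_{v_1}$. Then $\|\theta_u\omega\|_*=1$, while
$\|\theta_v\omega\|_*\le\epsilon$ if $v$ first differs from $u$ at position $i$.
So $\|\theta_v\omega\|\le C\epsilon<C^{-1}\le\|\theta_u\omega\|$. The scalar
factor relating $\theta_v$ to $g_v$ depends only on $n$ and on the number of
ones. $\square$

\subsection{Recovering the transformation from the coefficient of ODE1}

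By Proposition~\ref{prMon} there are loops $w_0,w_1\in\cN$ with $\eta(w_m)=g_m$.
For $u\in\{0,1\}^n$ consider the loop $w_{u_n}\cdots w_{u_1}$. Denote the
corresponding objects by $s^u=(s_1^u,\dots,s_p^u)$, $S^u$, $T_u$ and $J_u$. Then
\begin{equation}
T_uU=J_u\,g_u ,
\label{Tu}
\end{equation}
and $d^{\,m}T_u$ is a polynomial of degree $m\deg d$ in $k$, where
$m=n\max(c(w_0),c(w_1))$. All constants implied by $O(\cdot)$ below are
independent of $n$ and $u$.

Let $x=(x_1,\dots,x_p)$ be a set of unknown matrix functions of $b$. A
{\em differential polynomial}\/ is a polynomial in their entries and the
derivatives of the entries, with coefficients in $\cM$. An $l$th derivative has
weight $l+1$, weights add under multiplication, and elements of $\cM$ have weight
zero. In particular, the initial branches $s_j$ and the Taylor coefficients of
$U^{\pm1}$ at $k_*$ are treated as coefficients.

\begin{proposition}
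There exist a set $\cW\subset\{0,1\}^n$ with $|\cW|\ge2^n/O(n)$ and a matrix
$P(x)$ with the following properties. It is a polynomial in $k$ of degree $O(n)$,
and its coefficients are differential polynomials of weight $O(n^2)$. For each
$u\in\cW$,
\[
P(s^u)\,U=T_uU\,Q_u ,
\]
where $Q_u\in GL_N(\cM((z)))$ commutes with $\cH$.
\label{prP}
\end{proposition}

To prove this, consider the equation
\begin{equation}
\ptl_bP=\sum_{j=1}^p\frac{x_jP-Ps_j-mP}{k-a_j}
\label{eqP}
\end{equation}
for a matrix polynomial $P$ of degree at most $m\deg d$. By (\ref{gauge}), for
$x=s^u$ it has the solution $d^{\,m}T_u$. Let ${\bf p}$ be the column of the
$\ell=O(n)$ scalar coefficients of $P$. Separating the polynomial part and the
residues, we rewrite (\ref{eqP}) as
\[
{\bf p}'={\sf A}{\bf p},\qquad {\sf C}_0{\bf p}=0,
\]
where ${\sf A}$ and ${\sf C}_0$ have weight at most $1$. Define
${\sf C}_{i+1}={\sf C}_i'+{\sf C}_i{\sf A}$. Let ${\sf W}(x)$ be the matrix
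composed of the rows of ${\sf C}_0,\dots,{\sf C}_\ell$. Its entries have weight
at most $\ell+1$.

{\em The kernel of\/ ${\sf W}(s^u)$ is spanned by solutions of (\ref{eqP}).}
Every solution lies in the kernel. Conversely, for $x=s^u$ the spans over $\cM$
of the rows of ${\sf C}_0,\dots,{\sf C}_i$ increase strictly until they
stabilize, so they stabilize at some $i\le\ell$. Hence a basis ${\sf W}_1$ of the
rows of ${\sf W}(s^u)$ obeys ${\sf W}_1'+{\sf W}_1{\sf A}=\Lambda{\sf W}_1$ for
some matrix $\Lambda$ over $\cM$. Pass to a smaller disc in which all these
matrices are regular and ${\sf W}_1$ has constant rank. There any solution of
${\bf p}'={\sf A}{\bf p}$ that starts in the kernel stays in it. So every element
of the kernel is a combination of solutions of (\ref{eqP}), with coefficients
meromorphic in the smaller disc.

{\em For each $P$ in this kernel, $(T_uU)^{-1}PU$ commutes with $\cH$.} By
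linearity we may assume that $P$ solves (\ref{eqP}). Then both $d^{-m}PU$ and
$T_uU$ obey ODE1 with the coefficient $S^u$. Therefore
\[
Q=U^{-1}\big(d^{-m}T_u^{-1}P\big)U
\]
is locally independent of $b$. The matrix in brackets is rational in $k$ and
single--valued in $b$ in the smaller disc. Fix a generic $k$ such that $k-k_j$
lies in this disc, and carry $b$ around $k-k_j$. By (iii), $U$ turns into $UH_j$,
so $Q=H_j^{-1}QH_j$. Now fix $b$. The matrix $Q$ is single--valued and
meromorphic in the cut $k$--plane, and each branch of $H_j$ at $k_*$ is reached
by a path in that plane. So $Q$ commutes with all branches.

It remains to select an element of the kernel by a formula common to many words.
Let $\cW$ be a largest set of words on which ${\sf W}(s^u)$ has one and the same
rank $\varrho$. Then $|\cW|\ge2^n/(\ell+1)$. Choose constant matrices ${\sf X}$
and ${\sf Y}$ such that the $\varrho\times\varrho$ matrix ${\sf G}={\sf XWY}$ is
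invertible at $x=s^u$ for all $u\in\cW$. This is possible because finitely many
non-zero polynomials over $\cM$ are simultaneously non-zero at some complex
point. For these $x$ the kernels of ${\sf XW}$ and ${\sf W}$ coincide, so
\[
(\det{\sf G})\,I-{\sf Y}(\adj{\sf G})\,{\sf XW}
\]
maps $\cM^\ell$ onto $\ker{\sf W}(s^u)$. Its entries have weight at most
$\ell(\ell+1)$. Apply it to a constant vector, and let $P(x)$ be the
corresponding matrix polynomial. Each kernel contains the non-degenerate matrix
$d^{\,m}T_u$. So for a generic constant vector $\det P(s^u)\not\equiv0$ for all
$u\in\cW$. $\square$

\subsection{Counting differential polynomials}

The order of the polynomial $\det P(s^u)$ at $k_*$ takes $O(n)$ values, and so
does the number of ones in $u$. Reduce $\cW$ so that both are constant on it.
Then
\begin{equation}
|\cW|\ge2^n/O(n^3).
\label{many}
\end{equation}
For $\xi\in\cA$ put
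\[
\Theta(x)\,\xi=P(x)\,U\xi U^{-1}\adj P(x).
\]
The Laurent coefficients of this matrix at $k_*$ are differential polynomials of
weight $O(n^2)$. By Proposition~\ref{prP} and (\ref{Tu}),
\[
\Theta(s^u)\,\xi=\det P(s^u)\;J_u\,g_u\xi g_u^{-1}J_u^{-1},\qquad u\in\cW .
\]
Hence, with a number $\varkappa>0$ independent of $u\in\cW$,
\[
\big\|\big(\textstyle\bigwedge^r\Theta(s^u)\big)\omega\big\|
=\varkappa\,\|g_u\cdot\omega\|,\qquad \omega\in\bigwedge^r\cA .
\]

Given $u\in\cW$ and $i\le n$, take $\omega$ from Proposition~\ref{prWords}. Among
the Laurent coefficients of the coordinates of $(\bigwedge^r\Theta(x))\omega$
that do not vanish identically at $x=s^u$, choose one at the lowest power of $z$.
Call it $F_{u,i}(x)$. By Proposition~\ref{prWords}, $F_{u,i}(s^v)=0$ for each
$v\in\cW$ that first differs from $u$ at position $i$. Therefore the products
$F_u=F_{u,1}\cdots F_{u,n}$ have weight at most $D=O(n^3)$ and obey
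\begin{equation}
F_u(s^u)\ne0,\qquad F_u(s^v)=0\qquad(u,v\in\cW,\ u\ne v).
\label{diag}
\end{equation}

Suppose now that ODE2 exists. Then the entries of the $s_j$ and their derivatives
generate a finitely generated field over $\C$. Choose generators that include the
entries, and add the inverse of a common denominator of their derivatives. We
obtain a ring $\C[y_1,\dots,y_\kappa]$ closed under differentiation.
Differentiation raises the degree in $y_1,\dots,y_\kappa$ by at most a constant.
So the differential monomials of weight at most $D$, taken at $x=s$, span a space
over $\C$ of dimension $M=O(D^\kappa)$.

Choose monomials $\mu_1,\dots,\mu_M$ whose values form a basis of this space.
Linear relations with constant coefficients are preserved by analytic
continuation. Hence
\[
F_u(s^v)=\sum_{l=1}^M\alpha_{u,l}\,\mu_l(s^v),
\]
where $\alpha_{u,l}\in\cM$ do not depend on $v$. The matrix $(F_u(s^v))$ thus has
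rank at most $M$ over $\cM$. By (\ref{diag}) its rank is $|\cW|$. We get
$|\cW|=O(n^{3\kappa})$, which contradicts (\ref{many}) for large $n$.
Theorem~\ref{thNo} is proved. $\square$

\subsection{The criterion}

In general position every critical point is finite and lies outside $\Delta$.
Theorems~\ref{thODE2} and~\ref{thNo}, together with (\ref{crit}) and
Proposition~\ref{prClass}, give the main result.

\begin{theorem}
Let the problem be in general position. Then ODE2 exists if and only if
$\dim\cE<\infty$. In particular:

{\bf a)} if all branches tend to $I$ at infinity, then ODE2 exists if and only if
the group $\cH$ is nilpotent;

{\bf b)} if some $H_j$ has distinct eigenvalues almost everywhere, then ODE2
exists if and only if all branches of all $H_j$ commute.
\label{thMain}
\end{theorem}

For rational $H_j$ the hypotheses of part a) hold automatically. Thus for them
ODE2 exists exactly when $H_1,\dots,H_p$ generate a nilpotent group.

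\section{Examples}

\subsection{A free group admitting ODE2}

Let $p=1$, $\psi=\sqrt{k^2+1}\sim k$, $\zeta=\psi-k$, and
\[
H_1=I+X,\qquad
X=\frac1\psi\begin{pmatrix}\zeta&-\zeta^2\\ 1&-\zeta\end{pmatrix}.
\]
Let $\tilde X$ be obtained from $X$ by changing the sign of $\psi$. Direct
multiplication gives
\[
X^2=\tilde X^2=0,\qquad X\tilde X+\tilde XX=4I .
\]
So $X$ and $\tilde X$ generate over $\C$ an algebra of dimension $4$, which
contains $\cE$. This algebra is isomorphic to that of constant $2\times2$
matrices, and the two branches correspond to
\[
\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
These matrices are well known to generate a free group. Thus
Theorem~\ref{thODE2} applies although there is no group relation between the
branches. This agrees with Theorem~\ref{thMain}: the eigenvalues coincide, and
the second branch grows at infinity.

\subsection{A triangular matrix without ODE2}

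With the same $\psi$, let $p=1$ and
\[
H_1=\begin{pmatrix}1+1/k&\psi/k^2\\0&1\end{pmatrix}.
\]
Here $\Delta=\{\pm i\}$, while $H_1^{\pm1}$ have poles only at $0$ and $-1$. The
eigenvalues are distinct, and the two branches do not commute. By
Theorem~\ref{thMain}, ODE2 does not exist. A triangular Riemann--Hilbert problem
can be solved by successive Cauchy integrals, so solvability of this kind does
not imply the existence of ODE2.

\subsection{A Wiener--Hopf matrix with two wavenumbers}

Let
\[
G=\begin{pmatrix}1&\varphi_1\\ \varphi_2&1\end{pmatrix},\qquad
\varphi_j=\frac{1}{\psi_j+\alpha},\qquad\psi_j=\sqrt{k^2-k_j^2},
\]
where $k_1,k_2$ lie in the upper half--plane and have distinct real parts. This
matrix tends to $I$ on all four sheets. At each point of $\Delta$ the equations
$\psi_j+\alpha=0$ and $(\psi_1+\alpha)(\psi_2+\alpha)=1$ hold for finitely many
$\alpha$ only. For all other $\alpha$ the problem is in general position.

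Let $\tilde\varphi_1$ be the second branch of $\varphi_1$. Then
\[
H_1=I+\frac{\tilde\varphi_1-\varphi_1}{1-\varphi_1\varphi_2}
\begin{pmatrix}-\varphi_2&1\\0&0\end{pmatrix}.
\]
This matrix has distinct eigenvalues, with eigenvectors $(1,0)^T$ and
$(1,\varphi_2)^T$. Changing the sign of $\psi_2$ keeps the first eigenvector and
alters the second, so the branches do not commute. Therefore ODE2 does not exist,
except possibly for finitely many values of $\alpha$.

\section{Conclusion}

A finite closed system for the coefficient of ODE1 has been constructed for all
algebraic jump matrices with $\dim\cE<\infty$. This class contains the
commutative matrices of \cite{Shanin}, all nilpotent groups of branches, and some
free groups. In general position the class cannot be enlarged, since outside it
the coefficient of ODE1 is not differentially algebraic. For such matrices the
OE--equation of \cite{ShaninOE} cannot be replaced by any finite algebraic system
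of ordinary differential equations.

One case remains undecided: critical points exist, but all of them lie in
$\Delta\cup\{\infty\}$. Part b) of Proposition~\ref{prMon} is not available at
such points. We expect that ODE2 does not exist in this case either, but we have
no proof.

\end{document}
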